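# A short route from SK-categories to closed clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saville relates three kinds of model of the simply-typed λ-calculus without products: closed clones, extensional SK-clones and SK-categories. We give short, self-contained proofs of these correspondences, one of which needs a correction. The equivalence of closed clones with extensional SK-clones holds as stated, and is even an isomorphism.

The equivalence with SK-categories is false as stated. We exhibit an SK-category with finite hom-sets that arises from no clone. Two unit laws are missing from the definition, and every SK-category arising from a clone satisfies them. Once they are added, all the conclusions of the theorem follow from one construction on set-valued functors and one induction on contexts.

**Keywords:** categorical semantics · abstract clones · lambda calculus · combinatory logic · closed categories

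## 1 Introduction

A λ-term may have many free variables, while a morphism has a single source. Cartesian closed categories bridge this gap with products. Without products, one can either admit maps with many inputs, which leads to *closed clones*, or curry the context into the result type. Saville [9] axiomatises the second approach by *SK-categories*, and connects the two through a multi-ary form of combinatory logic, the *extensional SK-clones*. His Theorem 1 (§7.1) says that extensional SK-clones are equivalent to closed clones. His Theorem 2 (§8) says the same of SK-categories.

The hard step is to recover substitution in arbitrary contexts from finitely many categorical axioms. Two arguments for it are outlined in [9]. One is a sequence of inductions that is not written out. The other treats extensional combinatory logic as the internal language of SK-categories, a claim that is not proved there and that contains the same difficulty.

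**This paper.** We prove Theorem 1 in a stronger form. We show that Theorem 2 cannot be proved as stated, because it has a counterexample. We then prove all its conclusions for the SK-categories that satisfy two further equations, which we call *unital*. This is the best possible repair, since these are exactly the SK-categories that come from clones.

The simplification is to add one variable at a time, and to do so for an arbitrary functor $V:\mathcal C\to\mathbf{Set}$ with an application operation. Being a functor, $V$ respects every equation between morphisms of $\mathcal C$, so the axioms never have to be re-established in longer contexts. A single induction then gives the three clone laws, the closed structure, and the fact that a clone is recovered from its category. The equivalence uses no terms, quotients or internal language.

**Outline.** Section 2 compares closed clones with extensional SK-clones. In [9] this is done by computing application and the combinators across a strictification. We put both structures on the same clone, where no such computation is needed.

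Section 3 recalls SK-categories and adds the unit laws. These laws are familiar: they correspond to two of Eilenberg & Kelly's axioms for closed categories [4], which appear as (c2) and (c3) in the unit-free version of Uustalu, Veltri & Zeilberger [11].

Section 4 constructs the clone of a unital SK-category. The closest earlier arguments are those of Freyd [5] and Selinger [10] for untyped combinatory algebras. They realise the algebra of polynomials in one indeterminate inside the original algebra, with application $\mathsf Sab$, constants $\mathsf Ka$ and indeterminate $\mathsf I$. We take these formulas from them, but we do not build a polynomial algebra or interpret λ-terms in one. The iterates of $S$ and $K$ that result are those of [9].

The idea that finitely many closed equations capture extensionality is Curry's [2]. Altenkirch *et al.* [1] formalise it for typed syntax. For related comparisons with multi-ary structures, see Manzyuk [8] on closed categories, Hyland [6] on the untyped calculus, and De Faveri [3] on the linear one.

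Section 5 gives the counterexample, on which nothing else depends. Full proofs are in Appendix A. We use the definitions of [9] but none of its results.

**Technical preliminaries.** Contexts $\Gamma=A_1,\dots,A_n$ are finite lists, and $\diamond$ is the empty one. For a binary operation $[-,=]$ put $[\diamond;B]=B$ and $[\Gamma,A;B]=[\Gamma;[A,B]]$. Application associates to the left, and $t\cdot\vec a$ means $t\cdot a_1\cdots a_n$. Inside brackets, $1$ denotes an identity morphism. Equations are asserted at all types for which they make sense. Clones and SK-categories are small.

A *signature* has a set of sorts and sets of constants $\Gamma\to B$; signatures form a category $\mathbf{Sig}$. We write $\mathrm{Syn}(\Lambda^\to_{\mathcal S})$ for the clone of simply-typed λ-terms over a signature $\mathcal S$, with function types only, modulo $\alpha\beta\eta$.

## 2 Closed clones and SK-clones

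**Definition 1.** A *clone* $\mathbb C$ has a set of sorts, sets $\mathbb C(\Gamma;B)$ of multimaps, and projections $p_j\in\mathbb C(\Gamma;A_j)$. It also has a substitution operation, sending $t\in\mathbb C(\Gamma;B)$ and $u_j\in\mathbb C(\Delta;A_j)$ to $t[\vec u]\in\mathbb C(\Delta;B)$, such that
$$p_j[\vec u]=u_j,\qquad t[\vec p]=t,\qquad t[\vec u][\vec v]=t\big[u_1[\vec v],\dots,u_n[\vec v]\big].$$
An *application* on $\mathbb C$ is a binary operation $[-,=]$ on sorts with maps
$$(\cdot):\mathbb C(\Gamma;[A,B])\times\mathbb C(\Gamma;A)\to\mathbb C(\Gamma;B)$$
such that $(t\cdot u)[\vec v]=t[\vec v]\cdot u[\vec v]$.

An application is the same thing as a family of multimaps $\mathrm{eval}\in\mathbb C([A,B],A;B)$, via $\mathrm{eval}=p_1\cdot p_2$ and $t\cdot u=\mathrm{eval}[t,u]$.

For nullary $t$, let $t^\Gamma=t[\,]$ be its weakening to $\Gamma$. For $t\in\mathbb C(\Gamma;B)$, let $t^+=t[p_1,\dots,p_n]$ be its weakening to $\Gamma,A$. An application determines maps
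$$\begin{aligned}
\alpha&:\mathbb C(\Gamma;[A,B])\to\mathbb C(\Gamma,A;B),&\alpha(t)&=t^+\cdot p_{n+1},\\
i_\Gamma&:\mathbb C(\diamond;[\Gamma;B])\to\mathbb C(\Gamma;B),& i_\Gamma(t)&=t^\Gamma\cdot\vec p.
\end{aligned}$$
Since substitution preserves application,
$$i_\diamond=\mathrm{id},\qquad i_{\Gamma,A}=\alpha\circ i_\Gamma,\qquad i_\Gamma(t)[\vec u]=t^\Delta\cdot\vec u.\tag{I}$$

**Definition 2 ([9]).** Let $\mathbb C$ be a clone with an application.

1. It is *closed* if every $\alpha$ has an inverse $\Lambda$, and *strict closed* if every $\alpha$ is an identity.
2. It is an *SK-clone* if it is equipped with nullary multimaps $\mathsf S$ and $\mathsf K$ satisfying
$$i_\Gamma(\mathsf S)=(p_1\cdot p_3)\cdot(p_2\cdot p_3),\qquad i_\Delta(\mathsf K)=p_1$$
for all contexts $\Gamma=[X,[A,B]],[X,A],X$ and $\Delta=B,X$. An SK-clone is *extensional* if all the maps $i$ are invertible.

Homomorphisms preserve all structure strictly. We obtain categories $\mathbf{ClClone}$ and $\mathbf{SKClone}_{\rm ext}$, and a full inclusion $\iota:\mathbf{ClClone}_{\rm st}\to\mathbf{ClClone}$.

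By (I), invertibility of all the maps $\alpha$ and invertibility of all the maps $i$ are the same condition. When it holds, we can transport the clone and its application along $i$ to the sets $\mathbb C(\diamond;[\Gamma;B])$. Call the result $\mathrm{St}\,\mathbb C$.

**Theorem 1.** *Every closed clone has a unique SK-structure with the same application, and this defines an isomorphism*
$$\mathrm E:\mathbf{ClClone}\to\mathbf{SKClone}_{\rm ext}.$$
*The functors $\iota$ and $\mathrm{St}$ are inverse equivalences. Hence so are $\mathrm E\iota$ and $\mathrm L=\mathrm{St}\circ\mathrm E^{-1}$, giving*
$$\mathbf{SKClone}_{\rm ext}\simeq\mathbf{ClClone}_{\rm st}\simeq\mathbf{ClClone}.$$

## 3 SK-categories and the unit laws

If $V$ is a set-valued functor and $a\in VA$, we write $v(a)$ for $V(v)(a)$. The next definition is Saville's, with his diagrams written as equations and his numbering (1)–(7) retained.

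**Definition 3 ([9]).** An *SK-category* is a category $\mathcal C$ with functors $[-,=]:\mathcal C^{\rm op}\times\mathcal C\to\mathcal C$ and $U:\mathcal C\to\mathbf{Set}$ such that $U\circ[-,=]=\mathcal C(-,=)$, together with families
$$S:[X,[A,B]]\to[[X,A],[X,B]],\qquad K:B\to[X,B],\qquad(\cdot):U[A,B]\times UA\to UB.$$
These satisfy the naturality, extranaturality and dinaturality conditions
$$\begin{aligned}
&\text{(N1)}&[u,v](f)\cdot a&=v(f\cdot u(a))\\
&\text{(N2)}&[u,v]\circ K&=K\circ v\\
&\text{(N3)}&S\circ[1,[u,v]]&=[[1,u],[1,v]]\circ S\\
&\text{(N4)}&[[u,1],1]\circ S\circ[u,1]&=[1,[u,1]]\circ S
\end{aligned}$$
and the axioms
$$\begin{aligned}
&(1)&S(f)\cdot g\cdot x&=(f\cdot x)\cdot(g\cdot x)\\
&(2)&K(b)\cdot x&=b\\
&(3)&\mathrm{id}\cdot a&=a\\
&(4)&S(K(v))\cdot u&=v\circ u\\
&(5)&[1,S]\circ S\circ[1,S]&=[S,1]\circ S\circ[1,S]\circ S\\
&(6)&[K,1]\circ S\circ K&=[1,K]\\
&(7)&S\circ[1,K]&=K.
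\end{aligned}$$
The morphisms in (5), (6) and (7) have the respective types
$$\begin{gathered}
[X,[A,[B,C]]]\to[[X,[A,B]],[[X,A],[X,C]]],\\
[A,B]\to[A,[X,B]],\qquad [X,B]\to[[X,A],[X,B]].
\end{gathered}$$
A *strict SK-functor* is a functor $F$ that commutes with $[-,=]$ and preserves $S$ and $K$, together with a natural map $\psi:U\to UF$ that preserves application and has $\psi_{[A,B]}=F_{A,B}$. The resulting category is $\mathbf{SKCat}$. The underlying signature of $\mathcal C$ has constants $U[\Gamma;B]$.

The morphism $S\circ K$ is an internal composition. By (4), it has identities as units when applied to elements of $U[A,B]$. We need the unit laws as equations between *morphisms* $[A,B]\to[A,B]$. This is a stronger demand, because $U$ need not be faithful.

**Definition 4.** An SK-category is *unital* if
$$(8)\quad S(K(\mathrm{id}_B))=\mathrm{id}_{[A,B]},\qquad\qquad(9)\quad S(S\circ K)\cdot K(\mathrm{id}_A)=\mathrm{id}_{[A,B]}.$$
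In (9), the morphism $S\circ K:[A,B]\to[[A,A],[A,B]]$ is regarded as an element of $U[[A,B],[[A,A],[A,B]]]$. We write $\mathbf{SKCat}_{\rm u}$ for the full subcategory of unital SK-categories.

In λ-notation, (8) and (9) say that $\lambda f.\,\mathrm{id}\circ f$ and $\lambda f.\,f\circ\mathrm{id}$ both equal $\lambda f.\,f$.

Now let $\mathbb C$ be an extensional SK-clone, and leave the weakening of nullary multimaps implicit. By (I), each multimap $t$ has a unique nullary *name* $c$ such that $c\cdot\vec a=t[\vec a]$ for all $\vec a$ in all contexts.

The SK-category $\mathrm N\mathbb C$ of [9] has the sorts as objects, $UA=\mathbb C(\diamond;A)$, and hom-sets $U[A,B]$. Its application is that of $\mathbb C$, and $v(a)=v\cdot a$. Its remaining data are the names determined by
$$\begin{gathered}
\mathrm{id}\cdot a=a,\qquad(v\circ u)\cdot a=v\cdot(u\cdot a),\qquad[u,v]\cdot f\cdot a=v\cdot(f\cdot(u\cdot a)),\\
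S\cdot f\cdot g\cdot x=(f\cdot x)\cdot(g\cdot x),\qquad K\cdot b\cdot x=b.
\end{gathered}\tag{D}$$
Here $u$ and $v$ are nullary, while $a,b,f,g,x$ range over multimaps in any context.

**Lemma 1.** *This defines a functor $\mathrm N:\mathbf{SKClone}_{\rm ext}\to\mathbf{SKCat}_{\rm u}$.*

## 4 Unital SK-categories are closed clones

Fix a unital SK-category $\mathcal C$. The functor $U$ describes closed terms. The next definition describes the terms in any one context.

**Definition 5.** A *$\mathcal C$-algebra* is a functor $V:\mathcal C\to\mathbf{Set}$ with maps $(\cdot):V[A,B]\times VA\to VB$ and a natural transformation $U\to V$, written $t\mapsto\bar t$. We require that (N1), (1) and (2) hold for elements of $V$, and that $\overline{\mathrm{id}}\cdot a=a$. The elements $\bar t$ are called *constants*.

By Definition 3, $U$ is an algebra with $\bar t=t$. In every algebra,
$$\bar v\cdot a=v(a),\qquad\overline{v\cdot t}=\bar v\cdot\bar t.\tag{C}$$
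Indeed $v=[1,v](\mathrm{id})$, so naturality and (N1) give $\bar v\cdot a=v(\overline{\mathrm{id}}\cdot a)=v(a)$. Using this in both $U$ and $V$ gives $\overline{v\cdot t}=\overline{v(t)}=v(\bar t)=\bar v\cdot\bar t$.

To add a variable of type $X$ to an algebra $V$, take the functor $V^X=V[X,-]$. Give it the constants $K(\bar t)$ and the application
$$f\ast g=S(f)\cdot g.$$
Each fact we need about $V^X$ comes from one axiom of $\mathcal C$.

**Lemma 2.** *If $V$ is an algebra, so is $V^X$. Moreover, for $f\in V[A,B]$, $a\in VA$ and $g\in V[X,B]$,*
$$K(f)\ast K(a)=K(f\cdot a),\qquad K(g)\ast\overline{\mathrm{id}_X}=g.$$

Define algebras $U^\diamond=U$ and $U^{\Gamma,X}=(U^\Gamma)^X$, so that $U^\Gamma B=U[\Gamma;B]$. The algebra $U^\Gamma$ has *variables* $x_j\in U^\Gamma A_j$. There are none for $\diamond$. Those for $\Gamma,X$ are
$$K(x_1),\ \dots,\ K(x_n),\ \overline{\mathrm{id}_X},$$
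computed in $U^\Gamma$. An element $t\in U^\Gamma B$ is also an element of $U[\Gamma;B]$, so it has a constant $\bar t$ of type $[\Gamma;B]$ in every algebra.

**Lemma 3.** *Let $\Gamma=A_1,\dots,A_n$.*

*(a) In $U^\Gamma$, we have $\bar t\cdot\vec x=t$ for every $t\in U^\Gamma B$.*

*(b) Let $W$ be an algebra and let $a_j\in WA_j$. The maps $h:U^\Gamma B\to WB$ given by $h(t)=\bar t\cdot\vec a$ preserve application and constants, and send $x_j$ to $a_j$.*

This lemma says directly that the following data form a strict closed clone $\mathrm Q\mathcal C$:
$$\mathrm Q\mathcal C(\Gamma;B)=U^\Gamma B,\qquad p_j=x_j,\qquad t[\vec u]=\bar t\cdot\vec u.$$
Application in context $\Delta$ is that of $U^\Delta$. For $u_j\in U^\Delta A_j$, the substitution is computed in $U^\Delta$.

**Theorem 2.** *The functor $\mathrm{NE}\iota:\mathbf{ClClone}_{\rm st}\to\mathbf{SKCat}_{\rm u}$ is an isomorphism with inverse $\mathrm Q$. Hence $\mathrm{NE}$ and $\mathrm{Cl}=\iota\mathrm Q$ form an adjoint equivalence*
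$$\mathbf{ClClone}\simeq\mathbf{SKCat}_{\rm u}.$$
*The functor $\mathrm{Cl}$ commutes with the forgetful functors to $\mathbf{Sig}$. Both of these have left adjoints, and the free unital SK-category on a signature $\mathcal S$ is $\mathrm{NE}(\mathrm{Syn}(\Lambda^\to_{\mathcal S}))$.*

## 5 An SK-category that comes from no clone

We now show that Theorem 2 fails for $\mathbf{SKCat}$. We start from the known cartesian closed structure on families of vector spaces (see e.g. [7]) and double the fibres of the function spaces. The second copy is invisible to $U$.

A *bundle* $A$ is a finite set $UA$ of *points*, with a finite $\mathbb F_2$-vector space $A_a$ for each point $a$. Its *vectors* are the pairs $(a,\xi)$ with $\xi\in A_a$. We identify the point $a$ with $(a,0)$. A morphism $f:A\to B$ is a map on vectors of the form
$$f(a,\xi)=(f(a),f'_a\xi),$$
where each $f'_a:A_a\to B_{f(a)}$ is linear. We omit the subscript on $f'$.

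The points of $[A,B]$ are the morphisms $f:A\to B$. The fibre over $f$ is the space of families
$$\phi(a,i)\in B_{f(a)}\qquad(a\in UA,\ i\in\{0,1\}).$$
On points, application is $f\cdot a=f(a)$. Let $k_b$ be the morphism sending every vector to the point $b$, and put
$$\begin{aligned}
[u,v](f,\phi)&=\big(v\circ f\circ u,\ (a,i)\mapsto v'\phi(u(a),i)\big),\\
K(b,\beta)&=\big(k_b,\ (x,i)\mapsto\beta\big).
\end{aligned}$$
For $f:X\to[A,B]$ and $g:X\to A$, define in turn $s_{f,g}:X\to B$, then $s_f:[X,A]\to[X,B]$, and then $S$:
$$\begin{aligned}
s_{f,g}(x,\xi)&=\big(f(x)(g(x)),\ (f'\xi)(g(x),0)+f(x)'g'\xi\big),\\
s_f(g,\gamma)&=\big(s_{f,g},\ (x,i)\mapsto f(x)'\gamma(x,0)\big),\\
S(f,\phi)&=\big(s_f,\ (g,j)\mapsto((x,i)\mapsto\phi(x,i)(g(x),j))\big).
\end{aligned}$$
All these maps are linear on fibres, so they are morphisms.

Let $O$ be the bundle with one point and fibre $\mathbb F_2$. Let $\mathcal B$ be the full subcategory on the bundles generated from $O$ by $[-,=]$.

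**Proposition 1.** *$\mathcal B$ is an SK-category in which both (8) and (9) fail at $A=B=O$. Hence $\mathrm{NE}:\mathbf{ClClone}\to\mathbf{SKCat}$ is not essentially surjective, and $\mathrm{NE}(\mathrm{Syn}(\Lambda^\to_{\mathcal S}))$ is not in general free in $\mathbf{SKCat}$.*

## A Proofs

### A.1 Section 2

**Proof of Theorem 1.** We use $i_\diamond=\mathrm{id}$ and $i_{\Gamma,A}=\alpha\circ i_\Gamma$. If every $\alpha$ is invertible, then each $i_\Gamma$ is a composite of invertible maps. If every $i_\Gamma$ is invertible, then so is $\alpha=i_{\Gamma,A}\circ i_\Gamma^{-1}$. In the same way, every $\alpha$ is an identity exactly when every $i_\Gamma$ is.

When the maps $i$ are invertible, the equations for $\mathsf S$ and $\mathsf K$ have unique solutions. So $\mathrm E$ is bijective on objects. A clone homomorphism that preserves $[-,=]$ and application commutes with $\alpha$ and $i$, hence with their inverses. It therefore preserves $\Lambda$, $\mathsf S$ and $\mathsf K$. So the two categories have the same morphisms.

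By construction, $i:\mathrm{St}\,\mathbb C\to\mathbb C$ is an isomorphism of closed clones and is the identity on nullary multimaps. The map $i_\Gamma$ of $\mathrm{St}\,\mathbb C$ is therefore $i_\Gamma^{-1}\circ i_\Gamma=\mathrm{id}$, so $\mathrm{St}\,\mathbb C$ is strict. Setting $\mathrm{St}(h)=i^{-1}\circ h\circ i$ gives $\iota\circ\mathrm{St}\cong\mathrm{id}$ and $\mathrm{St}\circ\iota=\mathrm{id}$. ∎

### A.2 Section 3

**Proof of Lemma 1.** Functoriality of $U$, condition (N1) and axioms (1)–(3) are instances of (D). Every other requirement equates two nullary multimaps. By extensionality it suffices to apply both sides to projections and rewrite with (D). The table gives the results, with juxtaposition for application.

| Equation | Arguments | Value of both sides |
|---|---|---|
| $\mathrm{id}\circ u=u=u\circ\mathrm{id}$ | $a$ | $ua$ |
| $w\circ(v\circ u)=(w\circ v)\circ u$ | $a$ | $w(v(ua))$ |
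| $[1,1]=\mathrm{id}$, (8), (9) | $f,a$ | $fa$ |
| $[u',v']\circ[u,v]=[u\circ u',v'\circ v]$ | $f,a$ | $v'(v(f(u(u'a))))$ |
| $[u,v](f)=v\circ f\circ u$ | $a$ | $v(f(ua))$ |
| (N2) | $b,x$ | $vb$ |
| (N3) | $f,g,x$ | $v(fx(u(gx)))$ |
| (N4) | $f,g,x$ | $f(ux)(g(ux))$ |
| (4) | $a$ | $v(ua)$ |
| (5) | $f,g,h,x$ | $fx(hx)(gx(hx))$ |
| (6) | $f,a,x$ | $fa$ |
| (7) | $f,g,x$ | $fx$ |

A homomorphism commutes with $i$, so it preserves the names in (D). Its action on nullary multimaps therefore gives both components $F$ and $\psi$ of a strict SK-functor. This assignment preserves identities and composition. ∎

### A.3 Section 4

**Proof of Lemma 2.** All calculations take place in $V$, whose algebra laws we use freely. A morphism $v$ acts on $V^X$ as $[1,v]$. The constants $K(\bar t)$ are natural in $t$ by (N2). We check the four algebra laws for $V^X$.

Law (N1) follows from (N3):
$$[1,[u,v]](f)\ast g=[[1,u],[1,v]](S(f))\cdot g=[1,v]\big(f\ast[1,u](g)\big).$$

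Law (1) follows from (5):
$$\begin{aligned}
[1,S](f)\ast g\ast h&=S\big(S([1,S](f))\cdot g\big)\cdot h\\
&=([1,S]\circ S\circ[1,S])(f)\cdot g\cdot h\\
&=([S,1]\circ S\circ[1,S]\circ S)(f)\cdot g\cdot h\\
&=S\big([1,S](S(f))\big)\cdot S(g)\cdot h\\
&=S(S(f)\cdot h)\cdot(S(g)\cdot h)\\
&=(f\ast h)\ast(g\ast h).
\end{aligned}$$

Law (2) follows from (7):
$$[1,K](f)\ast g=(S\circ[1,K])(f)\cdot g=K(f)\cdot g=f.$$

The identity law follows from (8):
$$K(\overline{\mathrm{id}})\ast g=\overline{S(K(\mathrm{id}))}\cdot g=\overline{\mathrm{id}}\cdot g=g.$$

So $V^X$ is an algebra. The first of the two further equations follows from (6):
$$K(f)\ast K(a)=([K,1]\circ S\circ K)(f)\cdot a=[1,K](f)\cdot a=K(f\cdot a).$$
The second follows from (9), using (C):
$$g=\overline{\mathrm{id}}\cdot g=S(\overline{S\circ K})\cdot K(\overline{\mathrm{id}_X})\cdot g=(\overline{S\circ K}\cdot g)\cdot\overline{\mathrm{id}_X}=K(g)\ast\overline{\mathrm{id}_X}.\qquad∎$$

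**Proof of Lemma 3.** We induct on $\Gamma$. For $\diamond$, part (a) is trivial and part (b) is (C). Suppose both hold for $\Gamma$. Write $\cdot$ for application in $U^\Gamma$ and in $W$, and $\ast$ for application in $U^{\Gamma,X}$.

For (a), let $t\in U^{\Gamma,X}B=U^\Gamma[X,B]$. Lemma 2 and the induction hypothesis give
$$K(\bar t)\ast K(x_1)\ast\dots\ast K(x_n)\ast\overline{\mathrm{id}_X}=K(\bar t\cdot\vec x)\ast\overline{\mathrm{id}_X}=\bar t\cdot\vec x=t.$$

For (b), let $a\in WX$. The map associated with $\vec a,a$ is $h'(t)=h(t)\cdot a$. Since $h$ preserves application and constants, (C) shows that it commutes with the action of morphisms. Hence
$$\begin{aligned}
h'(f\ast g)&=S(h(f))\cdot h(g)\cdot a=h'(f)\cdot h'(g),\\
h'(K(b))&=K(h(b))\cdot a=h(b),\\
h'(\overline{\mathrm{id}_X})&=\overline{\mathrm{id}_X}\cdot a=a.
\end{aligned}$$
The first line handles application. The second handles the constants and the first $n$ variables. The third handles the last variable. ∎

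**Proof of Theorem 2.**

*$\mathrm Q\mathcal C$ is a strict closed clone.* Lemma 3(a) is the law $t[\vec p]=t$. Lemma 3(b), with $W=U^\Delta$, says that $p_j[\vec u]=u_j$ and that substitution preserves application and constants. Therefore
$$t[\vec u][\vec v]=(\bar t\cdot\vec u)[\vec v]=\bar t\cdot u_1[\vec v]\cdots u_n[\vec v]=t\big[u_1[\vec v],\dots,u_n[\vec v]\big].$$
So $\mathrm Q\mathcal C$ is a clone with an application. The weakening $t^\Gamma$ of a nullary $t$ is $\bar t$, so Lemma 3(a) also says $i_\Gamma=\mathrm{id}$. By (I), the clone is strict closed.

*$\mathrm Q$ is a functor.* The application, constants and variables of $U^\Gamma$ are given by fixed expressions in the SK-structure, which a strict SK-functor $(F,\psi)$ preserves. So the maps $\psi_{[\Gamma;B]}$ preserve them, and hence preserve substitution. These maps define $\mathrm Q(F,\psi)$.

*$\mathrm{NEQ}\,\mathcal C=\mathcal C$.* The objects, the operation $[-,=]$ on objects, the sets $UA$, the hom-sets and application agree by definition. The action of $U$ on morphisms agrees by (C). By (C), functoriality and the algebra laws, the identities, composition, $[u,v]$, $S$ and $K$ of $\mathcal C$ satisfy (D) in every $U^\Gamma$. Since (D) determines them, they agree too. A strict SK-functor is recovered from $\mathrm Q(F,\psi)$ because $F_{A,B}=\psi_{[A,B]}$.

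*$\mathrm{QNE}\,\mathbb C=\mathbb C$ for strict $\mathbb C$.* By (D), the family $W=\mathbb C(\Gamma;-)$ is an algebra for $\mathrm{NE}\,\mathbb C$, with $\bar t=t^\Gamma$ and $v(a)=v^\Gamma\cdot a$. Apply Lemma 3(b) with $\vec a=\vec p$. The resulting map $h$ is $i_\Gamma$, which is the identity. So the two clones have the same multimaps, application, constants and projections. They have the same substitution, since in $\mathbb C$ we have
$$t[\vec u]=i_\Gamma(t)[\vec u]=t^\Delta\cdot\vec u$$
by (I). A homomorphism of strict closed clones commutes with $i=\mathrm{id}$, so it is recovered from its action on nullary multimaps.

Thus $\mathrm{NE}\iota$ and $\mathrm Q$ are inverse. Since $\iota$ is an equivalence, $\mathrm{NE}$ is an equivalence with quasi-inverse $\iota\mathrm Q$, and any equivalence can be made adjoint. The signature of $\mathrm{Cl}\,\mathcal C$ has constants $U[\Gamma;B]$, on which functors act by $\psi$. So $\mathrm{Cl}$ commutes with the forgetful functors.

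*The free property.* It remains to recall the standard proof that $\mathrm{Syn}(\Lambda^\to_{\mathcal S})$ is the free closed clone. It is closed because the β- and η-laws make abstraction inverse to $\alpha$.

Fix an interpretation of $\mathcal S$ in a closed clone. A homomorphism extending it must interpret function types by $[-,=]$, variables by projections, and applied constants by substitution. It must interpret application by $\cdot$ and abstraction by $\Lambda$. This proves uniqueness, and we take these clauses as a recursive definition.

In any closed clone,
$$\Lambda(t)[\vec u]=\Lambda\big(t[u_1^+,\dots,u_n^+,p]\big),$$
where $p$ is the last projection, because $\alpha$ sends both sides to $t[u_1^+,\dots,u_n^+,p]$. By induction on terms, the interpretation therefore commutes first with renaming and then with substitution. It respects β because $\Lambda(t)\cdot u=(\alpha\Lambda t)[\vec p,u]=t[\vec p,u]$. It respects η because $\Lambda\alpha=\mathrm{id}$. So it is the required homomorphism. Composing this adjunction with $\mathrm{NE}\dashv\mathrm{Cl}$ completes the proof. ∎

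### A.4 Section 5

**Proof of Proposition 1.** The defining formulas show directly that $[-,=]$ and $U$ are functors, that $U\circ[-,=]=\mathcal B(-,=)$, and that (N1) and (1)–(3) hold. Axiom (4) holds because $k_v'=0$, so that
$$s_{k_v,u}(x,\xi)=(v(u(x)),v'u'\xi).$$

*Rules of calculation.* For $i\in\{0,1\}$, extend application to vectors by
$$(f,\phi)\cdot_i(a,\xi)=\big(f(a),\ \phi(a,i)+f'\xi\big).$$
For a point $f$, this is just the action of the morphism $f$. In particular, a point applied to a point is a point. For vectors $F,G,a,b,x$ we have
$$\begin{aligned}
&\text{(R1)}&[u,v](F)\cdot_ia&=v(F\cdot_iu(a)),\\
&\text{(R2)}&K(b)\cdot_ix&=b,\\
&\text{(R3)}&S(F)\cdot_jG\cdot_ix&=(F\cdot_ix)\cdot_j(G\cdot_0x)\quad\text{if $j=0$ or $x$ is a point.}
\end{aligned}$$
The first two are immediate. For (R3), take the vectors $(f,\phi)$, $(g,\gamma)$ and $(x,\xi)$. Both sides lie over $f(x)(g(x))$. The fibre component on the left is
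$$\phi(x,i)(g(x),j)+f(x)'\big(\gamma(x,0)+g'\xi\big)+(f'\xi)(g(x),0).$$
The right side differs only in having $(f'\xi)(g(x),j)$ as its last term. The two agree if $j=0$ or $\xi=0$.

*A test for equality.* We claim that a morphism $m:A_1\to[A_2,\dots,A_n;B]$ is determined by its values
$$m(a_1)\cdot_{i_2}a_2\ \cdots\ \cdot_{i_n}a_n$$
on *admissible* arguments, meaning that whenever $i_r=1$, all of $a_r,\dots,a_n$ are points.

For $n=1$ this is clear. Let $n>1$. If $a_1$ is a point, the values with $i_2=0$ determine the morphism $m(a_1)$, by induction. So $m$ is determined on points. For a general vector $a_1$, let $\mu$ be the fibre component of $m(a_1)$. Taking $a_2,\dots,a_n$ to be points, with arbitrary indices, reads off every entry $\mu(a_2,i_2)\cdots(a_n,i_n)$. This proves the claim.

*The remaining axioms.* Abbreviate $F_i=F\cdot_ix$, $G_0=G\cdot_0x$ and $H_0=H\cdot_0x$. On admissible arguments, (R1)–(R3) give the following values when $m$ is either side of the axiom.

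| Axiom | Expression | Value |
|---|---|---|
| (N2) | $m(b)\cdot_ix$ | $v(b)$ |
| (N3) | $m(F)\cdot_jG\cdot_ix$ | $v(F_i\cdot_ju(G_0))$ |
| (N4) | $m(F)\cdot_jG\cdot_ix$ | $(F\cdot_iu(x))\cdot_j(G\cdot_0u(x))$ |
| (5) | $m(F)\cdot_kG\cdot_jH\cdot_ix$ | $(F_i\cdot_jH_0)\cdot_k(G_0\cdot_0H_0)$ |
| (6) | $m(F)\cdot_ja\cdot_ix$ | $F\cdot_ja$ |
| (7) | $m(F)\cdot_jG\cdot_ix$ | $F_i$ |

Except in (5), each side uses (R3) at most once, with index $j$ and last argument $x$ or $u(x)$. Admissibility supplies its side condition.

In (5), $j=1$ forces $x$ to be a point, and $k=1$ forces $H$, $x$ and hence $H_0$ to be points. This justifies every use of (R3) below. The left side is
$$\begin{aligned}
S\big(S([1,S](F))\cdot_kG\big)\cdot_jH\cdot_ix&=\big(S([1,S](F))\cdot_kG\cdot_ix\big)\cdot_jH_0\\
&=S(F_i)\cdot_kG_0\cdot_jH_0\\
&=(F_i\cdot_jH_0)\cdot_k(G_0\cdot_0H_0).
\end{aligned}$$
The right side is
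$$\begin{aligned}
S\big([1,S](S(F))\big)\cdot_kS(G)\cdot_jH\cdot_ix&=S\big(S(F)\cdot_jH\big)\cdot_k\big(S(G)\cdot_0H\big)\cdot_ix\\
&=\big(S(F)\cdot_jH\cdot_ix\big)\cdot_k\big(S(G)\cdot_0H\cdot_0x\big)\\
&=(F_i\cdot_jH_0)\cdot_k(G_0\cdot_0H_0).
\end{aligned}$$
So $\mathcal B$ is an SK-category.

*Failure of the unit laws.* Let $e$ and $d$ be the left sides of (8) and (9). Using (R2), and (R3) with $j=0$, we get
$$e(F)=S(K(\mathrm{id}))\cdot_0F,\qquad d(F)=S(S\circ K)\cdot_0K(\mathrm{id})\cdot_0F=S(K(F))\cdot_0\mathrm{id}.$$
The same two rules then give
$$e(F)\cdot_1x=F\cdot_0x=d(F)\cdot_1x.$$
Take $A=B=O$, let $x$ be the point of $O$, and let $F=(\mathrm{id},\phi)$ with $\phi(x,i)=i$. Then $F\cdot_1x=(x,1)$, whereas $F\cdot_0x=(x,0)$. So neither $e$ nor $d$ is the identity.

Strict SK-functors preserve both sides of (8). By Lemma 1, no strict SK-functor $\mathrm{NE}\,\mathbb C\to\mathcal B$ can therefore have $O$ in its image. Hence $\mathcal B$ is not isomorphic to any $\mathrm{NE}\,\mathbb C$. For the same reason, if $\mathcal S$ has one sort and no constants, the interpretation of that sort as $O$ does not extend to $\mathrm{NE}(\mathrm{Syn}(\Lambda^\to_{\mathcal S}))$. ∎
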